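\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{identity}{Identity}
\newcommand{\Real}{{\bf R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{The Jang - Zero Divergence Equations:\\ Rigidity and Nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bray and Khuri reduced the Penrose conjecture to two further
conjectures: that their Jang - zero divergence equations can always be
solved, and that an overdetermined equation determines the warping
factor in the case of equality. We prove the second, under the boundary
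behavior found in slices of Schwarzschild. We disprove the first for
traditional apparent horizons, without assuming any symmetry of the
solutions. In fact, for a dense set of data which are Schwarzschild at
infinity, and for certain vacuum data, no choice of second equation
turns the generalized Jang metric into a comparison metric with
nonnegative scalar curvature and the required asymptotics. The main tool
is a weighted integral identity which gives a Liouville theorem at
infinity. A separate obstruction for multiple black holes also rules out
general existence for the recent gauge invariant system of Bray, Dolmen,
Khuri, and Schmidt.
\end{abstract}

\section{Introduction}

Black holes of total area $A$ are expected to carry a mass of at least
$\sqrt{A/16\pi}$, and matter with nonnegative energy density should only
add to this. That is the content of the Penrose conjecture
\cite{PENROSE}. For time symmetric slices it is a statement about
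manifolds with nonnegative scalar curvature, proved by Huisken-Ilmanen
\cite{HI} for one black hole and by Bray \cite{BRAY} for any number. One
may try to reach the general case by stretching the metric, without
changing the mass, until its scalar curvature becomes nonnegative. This
paper is about the most direct proposal for doing so, due to Bray and
Khuri \cite{BK}.

We first fix some terminology. Cauchy data $(M^3,g,k)$ will be smooth
and connected, with compact boundary $\Sigma$ and one asymptotically
flat end. On the end, $g-\delta=O_2(r^{-\alpha})$ and
$k=O_1(r^{-1-\alpha})$ for some $\alpha>1/2$. The data is
\textit{Schwarzschild at infinity} if, outside a compact set, $k=0$ and
$g$ is a Schwarzschild metric. The energy and momentum densities,
assumed integrable, are given by
\[
 16\pi\mu=R+(\tr k)^2-|k|^2,\qquad 8\pi J=\Div k-d\tr k,
\]
and the \textit{energy condition} is $\mu\ge|J|$. A bounding surface $S$
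with outward normal $\nu$ and mean curvature $H$ is a future or past
apparent horizon if $H+\tr_Sk=0$ or $H-\tr_Sk=0$, respectively. We call
these horizons traditional. The surface is \textit{generalized trapped}
if $H\le|\tr_Sk|$, and a \textit{generalized apparent horizon} if
equality holds. Such a horizon is \textit{outermost} if no other
generalized trapped surface encloses it.

By a \textit{pair} $(f,\phi)$ we mean two smooth functions on the
interior of $M$ with $\phi>0$. A pair determines
$W=(1+\phi^2|df|^2)^{1/2}$ and
\[
 \bar g=g+\phi^2df^2,\qquad v=\frac{\phi\nabla f}{W},\qquad
 h=\frac{\phi\Hess f+df\otimes d\phi+d\phi\otimes df}{W}.
\]
The graph of $f$ in the static spacetime $-\phi^2dt^2+\bar g$ has
induced metric $g$ and second fundamental form $h$. Barred quantities
refer to $\bar g$. Suppose that the \textit{generalized Jang equation}
\begin{equation}\label{jang}
 \tr_{\bar g}(h-k)=0
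\end{equation}
holds, and let $q=(h-k)(v,\cdot)$. The generalized Schoen-Yau identity
of \cite{BK} then reads
\[
 \bar R=16\pi(\mu-J(v))+|h-k|_{\bar g}^2+2|q|_{\bar g}^2
 -\frac2\phi\,\overline{\Div}(\phi q).
\]
The \textit{Jang - zero divergence equations} are equation \ref{jang}
together with
\begin{equation}\label{zerodiv}
 \overline{\Div}(\phi q)=0.
\end{equation}
Their purpose is to guarantee that
\begin{equation}\label{star}
 \bar R\ge16\pi(\mu-J(v)),
\end{equation}
and hence that $\bar R\ge0$ under the energy condition. The behavior
required at infinity in \cite{BK} is
\begin{equation}\label{asymp}
 f\to0,\quad\phi\to1,\quad\phi^2|df|^2=o(r^{-1}),\quad
 \nabla(\phi^2|df|^2)=o(r^{-2}).
\end{equation}
The boundary conditions proposed there are that $\phi$ vanish on
$\Sigma$ and that $v$ extend continuously to $\Sigma$ with
\begin{equation}\label{bc}
 \langle v,\nu\rangle=\operatorname{sign}(\tr_\Sigma k).
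\end{equation}

\begin{conjecture}\label{c:exist} (\cite{BK}, conjecture 6)
If $\Sigma$ is an outermost generalized apparent horizon, then some pair
satisfies equations \ref{jang}, \ref{zerodiv}, and \ref{asymp} and makes
$\Sigma$ minimal in $\bar g$.
\end{conjecture}

\begin{conjecture}\label{c:eq} (\cite{BK}, conjecture 7)
On the exterior of a Schwarzschild manifold, with metric $g_0$ and
static potential $\phi_0$, the equation
\begin{equation}\label{overdet}
 \left[\frac{\Hess\phi_0}{\phi_0}-\frac{\Hess\phi}{\phi}
 +\frac{\Delta\phi}{\phi}\,g_0\right](\nabla f,\cdot)=0
\end{equation}
implies that $d(\phi/\phi_0)=0$ wherever $df\ne0$.
\end{conjecture}

\begin{theorem}\label{t:bk} (Bray-Khuri, 2009 \cite{BK}, theorem 5)
Let $(M,g,k)$ satisfy the energy condition and be Schwarzschild at
infinity with mass $m$. Suppose that $\Sigma$ is a strictly area
outerminimizing outermost generalized apparent horizon, and that $M$ is
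diffeomorphic to $\Real^3$ minus finitely many balls. If conjectures
\ref{c:exist} and \ref{c:eq} hold, then $m\ge\sqrt{|\Sigma|/16\pi}$,
with equality only for slices of the Schwarzschild spacetime.
\end{theorem}

Carrasco and Mars \cite{CM} found generalized apparent horizons which
violate this inequality, so conjecture \ref{c:exist} has since been a
question about traditional horizons. Han and Khuri \cite{HK1} solved
equation \ref{jang} for prescribed $\phi$. The work closest to ours is
that of Jaracz \cite{JARACZ}, who constructed spherically symmetric data
for which the coupled system has no \textit{radial} solution. He
conjectured that nonradial solutions cannot rescue the method.

The Penrose inequality itself, and its case of equality, are proved in
recent preprints of OpenAI \cite{OA1,OA2,OA3}. The deformation in
\cite{OA2} combines a graph with a conformal factor and allows a small
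error in the energy, so it does not solve the system above. We make no
use of those results. Bray, Dolmen, Khuri, and Schmidt \cite{BDKS} note
that Jaracz's theorem does not exclude nonsymmetric solutions. They also
introduce a gauge invariant version of the system, recalled in section
\ref{sec:gauge}. They prove the Penrose inequality for data on which it
has a suitable solution, and raise the problem of which data admit
solutions.

Our first result removes conjecture \ref{c:eq} from the hypotheses of
theorem \ref{t:bk}, for solutions which behave at $\Sigma$ as slices of
Schwarzschild do.

\begin{theorem}\label{t:eq}
Let $(f,\phi)$ be a pair on the open exterior of a Schwarzschild
manifold of positive mass, satisfying equation \ref{overdet}, with
$f\to0$ at infinity. Suppose either that $|f|\to\infty$ at the horizon,
or that $\phi$ is $C^2$ up to the horizon and vanishes there. Then
$d(\phi/\phi_0)=0$ wherever $df\ne0$.
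\end{theorem}

The next two theorems concern existence. They assume only inequality
\ref{star} near infinity, so they apply to any second equation which
implies it. Where $k=0$ and $R=0$, this inequality just says that
$\bar R\ge0$.

\begin{theorem}\label{t:liouville}
Suppose that $k=0$ outside a compact set. If a pair satisfies equations
\ref{jang} and \ref{asymp}, and satisfies inequality \ref{star} outside
a compact set, then $f=0$ on the unbounded component of
$M\setminus\supp(\tr k)$.
\end{theorem}

\begin{theorem}\label{t:non}
For the following data, no pair satisfies equations \ref{jang} and
\ref{asymp}, satisfies inequality \ref{star} outside a compact set, and
makes $\Sigma$ minimal in $\bar g$.
\begin{enumerate}
\item[(a)] Suitable arbitrarily small perturbations of any data which
satisfies the energy condition, is Schwarzschild at infinity, and is
bounded by an outermost generalized apparent horizon. The perturbations
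preserve these three properties and leave the data near $\Sigma$
unchanged.
\item[(b)] All data with $\tr k\equiv0$, with $k=0$ outside a compact
set, and with $H_\Sigma\not\equiv0$.
\end{enumerate}
Class (b) contains spherically symmetric data satisfying the energy
condition, and it contains vacuum data. In both cases $\Sigma$ can be
taken to be an outermost generalized apparent horizon which is also a
traditional horizon.
\end{theorem}

Thus conjecture \ref{c:exist} is false for traditional horizons, even in
spherical symmetry with nonradial solutions allowed. One might hope to
repair it by relaxing the conditions at infinity or by passing to the
gauge invariant system. Our last theorem is an obstruction to both.

\begin{theorem}\label{t:multi}
Suppose that $\Sigma$ is disconnected.
\begin{enumerate}
\item[(a)] If $\tr k>\sqrt2\,|k|$ everywhere, then no pair for which $f$
has a limit in $[-\infty,\infty]$ at infinity satisfies equation
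\ref{jang}, inequality \ref{star}, and boundary condition \ref{bc}.
\item[(b)] If $k=\tau g$ with $\tau>0$, and $\Sigma$ is a past apparent
horizon consisting of spheres, then the gauge invariant system has no
solution which tends to zero at infinity and satisfies boundary
condition \ref{bc}.
\end{enumerate}
There is data with $\mu>|J|$, bounded by an outermost generalized
apparent horizon, to which both parts apply. Part (a) applies to all
nearby data in a weighted $C^2\times C^1$ norm.
\end{theorem}

We begin with the case of equality. The computation behind theorem
\ref{t:liouville} and the examples with two black holes are placed in
the appendices.

\section{The Case of Equality}

Equation \ref{overdet} says that the stress of the static spacetime is
tangent to the level sets of $f$. Each level set therefore behaves like
a membrane in equilibrium, and we may integrate by parts on one level
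set at a time. The integrand which results is the one in Reilly's
formula \cite{REILLY}, in the weighted form of Li and Xia \cite{LX}.

\medskip\noindent\textit{Proof of theorem \ref{t:eq}:}
All quantities in this proof refer to $g_0$. Recall that $R=0$,
$\Delta\phi_0=0$, and $\Hess\phi_0=\phi_0\Ric$. Let $c=\phi/\phi_0$ and
define
\[
 T=\phi\Ric-\Hess\phi+(\Delta\phi)g_0,\qquad
 Z=\phi_0\nabla\phi-\phi\nabla\phi_0=\phi_0^2\nabla c.
\]
Equation \ref{overdet} is $T(\nabla f,\cdot)=0$, and $\Div T=0$ by the
Ricci and Bianchi identities. The symmetric part of $\nabla Z$ is
$K=\phi_0\Hess\phi-\phi\Hess\phi_0$, and
\[
 \phi_0T=(\tr K)g_0-K.
\]
On $D=\{df\ne0\}$, let $e=\nabla f/|\nabla f|$. Since $T(e,\cdot)=0$, we
have
\begin{equation}\label{decomp}
 K=\lambda\,e\otimes e+B,\qquad
 \phi_0\langle T,K\rangle=(\tr K)^2-|K|^2=-|B|^2,
\end{equation}
where $\lambda=\tr K$, and $B$ is trace free and tangent to the level
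sets.

We first show that $B=0$. For any
$F\in C_c^\infty(\Real\setminus\{0\})$,
\[
 \Div\big(F(f)\,T(Z,\cdot)\big)=F(f)\langle T,K\rangle,
\]
because the term containing $F'$ is a multiple of $T(Z,\nabla f)$. The
function $F(f)$ vanishes near infinity. If $|f|\to\infty$ at the
horizon, it has compact support. In the other case $T$ and $K$ are
bounded near the horizon and $Z=O(s)$, where $s$ is the distance to the
horizon. Cutting off at distance $\epsilon$ then causes an error
$O(\epsilon)$. In both cases,
\[
 \int F(f)\langle T,K\rangle=0.
\]
Hence the locally finite signed measure
$A\mapsto\int_{f^{-1}(A)}\langle T,K\rangle$ on $\Real\setminus\{0\}$
is zero. Apply this to Borel sets of regular values. By Sard's theorem,
the preimage of the nonzero regular values has full measure in $D$.
Equation \ref{decomp} now gives $B=0$ on $D$.

Next we show that $\lambda=0$. On $D$ we now have
$T=p\,(g_0-e\otimes e)$ with $p=\lambda/\phi_0$. The normal and
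tangential parts of $\Div T=0$ are
\[
 pH=0,\qquad \nabla^\top p=p\,\nabla_ee=p\,\nabla^\top\log|\nabla f|,
\]
where $H$ is the mean curvature of the level sets. Suppose that $p\ne0$
somewhere in $D$. Then $p\ne0$ at a point of a component $L$ of a
regular level set with $f\ne0$. Since $p/|\nabla f|$ is constant on $L$,
all of $L$ is minimal. But $L$ is bounded and is closed in the open
exterior, so the area radius $r$ attains a maximum on $L$. This
contradicts the maximum principle, because the spheres $r>2m$ have
positive mean curvature. Thus $K=0$ on $D$.

It follows that $Z$ is a Killing field on $D$. It must preserve
$|\Ric|^2=6m^2/r^6$, so $\partial_rc=0$ on $D$. If $\nu$ is the unit
radial vector and $X$ is tangent to a sphere of symmetry, then
\[
 0=K(\nu,X)=\phi_0^2\Hess c(\nu,X)+\phi_0\,\nu(\phi_0)X(c)
  =\phi_0\,\frac{3m-r}{r^2}\,X(c).
\]
So $dc=0$ on $D\setminus\{r=3m\}$, and by continuity on $D$. \done

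\begin{corollary}
Let $(M,g,k)$ be as in theorem \ref{t:bk}, and let $(f,\phi)$ be a
solution as in conjecture \ref{c:exist}. Suppose either that
$|f|\to\infty$ at $\Sigma$, or that $\phi$ is $C^2$ up to $\Sigma$ in
$(M,\bar g)$ and vanishes there. Then $m\ge\sqrt{|\Sigma|/16\pi}$. If
equality holds, the interior of $(M,g,k)$ is a slice of the exterior
Schwarzschild spacetime.
\end{corollary}

\noindent\textit{Proof:}
Section 7 of \cite{BK} derives the inequality from the existence of the
solution. It also shows that equality forces $\bar g=g_0$, $h=k$, and
equation \ref{overdet}. By theorem \ref{t:eq}, $dc\otimes df=0$. We
finish as in lemma 4 of \cite{BK}. The form $c\,df$ is closed on the
simply connected exterior, so it equals $df_0$ for some $f_0$. The pairs
$(f,\phi)$ and $(f_0,\phi_0)$ give the same $\bar g$ and $h$. Thus the
graph of $f_0$ in $-\phi_0^2dt^2+g_0$ has Cauchy data $(g,k)$. \done

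\section{A Weighted Integral Identity}\label{sec:identity}

For a radial pair on flat space,
$\bar R=2r^{-2}\,\partial_r(r|v|^2)$. If $\bar R\ge0$, then $r|v|^2$ is
nonnegative and nondecreasing, so it can tend to zero only by vanishing.
The identity in this section replaces that observation when there is no
symmetry. The difficulty is that equation \ref{asymp} gives no control
on $\nabla\phi$ or $\Hess f$, so these must occur with a favorable sign.

Given any pair, let
\[
 \psi=\log\phi,\qquad z=\log W,\qquad V=|v|^2=1-W^{-2},
\]
\[
 \Pi=Vg-v\otimes v,\qquad y=h(v,\cdot)-(\tr h)v,\qquad
 \Theta=|h|^2-(\tr h)^2.
\]
From now on norms, traces, derivatives, and integrals refer to $g$,
which we also use to identify vectors with covectors. The tensor $\Pi$
is nonnegative. Where $df\ne0$, it is $V$ times the projection onto the
level sets of $f$.

\begin{identity}\label{id}
Let $\Omega$ be a smooth compact domain in the interior of $M$, and let
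$\eta$ be smooth on $\Omega$ and zero on $\partial\Omega$. Put
$\zeta=\eta\nabla(\psi+z)-\nabla\eta$. Then
\begin{multline*}
 \int_\Omega\frac1\phi\Big[3\eta^2(\bar R-R)+\eta^2\Theta
 +4\Pi(\zeta,\zeta)+4\eta\langle\Pi,\Hess\eta\rangle\Big]\\
 =\int_\Omega\frac{\eta^2}\phi\Big[4\Pi(\nabla z,\nabla z)
 +2\langle y,\nabla z\rangle-4\Ric(v,v)\Big].
\end{multline*}
\end{identity}

The proof is in appendix \ref{app:id}. It starts from the formula
\begin{equation}\label{gauss}
 \bar R-R=-\Theta-2(\Div h-d\tr h)(v),
\end{equation}
which is proved for every pair in section 5 of \cite{BK}. The appendix
also shows that
\begin{equation}\label{basic}
 h(v,\cdot)=\nabla z+v(\psi)v,\qquad \Div v=\tr h-v(z)-v(\psi).
\end{equation}

\section{The Generalized Jang Equation Near Infinity}

In this section we prove theorem \ref{t:liouville}. Since
$\bar g^{ij}=g^{ij}-v^iv^j$, on the part of the end where $k=0$ our
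hypotheses become
\begin{equation}\label{end}
 \tr h=h(v,v),\qquad \bar R\ge R.
\end{equation}
By equation \ref{asymp}, we also have $V\to0$ and
$|\nabla V|+|\nabla z|=o(r^{-1})$.

\begin{lemma}\label{l:energy}
The function $V$ is integrable near infinity.
\end{lemma}

\noindent\textit{Proof:}
Equations \ref{basic} and \ref{end} give $\Div v=-(1-V)v(\psi)$. Taking
the divergence of $\phi^{1-V}v$, we obtain
\[
 \Div(a\nabla f)=-a\psi\langle\nabla V,\nabla f\rangle,\qquad
 a=\phi^{2-V}/W\to1.
\]
Fix a small $\theta>0$. Let $\chi$ be a cutoff which equals one near
infinity and is supported where equation \ref{end} holds,
$\frac12\le a\le2$, and $|\psi\nabla V|\le\theta/r$. For $\epsilon>0$
the function $F=(f-\epsilon)_+$ vanishes near infinity. Testing the
equation with $\chi^2F$ gives, in $L^2$ norms,
\[
 \|\chi\nabla F\|^2\le
 C\big(\|F\nabla\chi\|+\theta\|\chi F/r\|\big)\|\chi\nabla F\|.
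\]
By Hardy's inequality,
$\|\chi F/r\|\le C(\|\chi\nabla F\|+\|F\nabla\chi\|)$. The constants do
not depend on $\theta$ or $\epsilon$. For small $\theta$ we conclude
that $\|\chi\nabla F\|\le C\|f\nabla\chi\|$. Now let $\epsilon\to0$, and
repeat the argument for $-f$. \done

\noindent\textit{Proof of theorem \ref{t:liouville}:}
Where $V\le\frac12$, equation \ref{end} implies that
\[
 \Theta\ge(1-V^2)|h|^2\ge\tfrac34|h|^2,\qquad |y|\le|v||h|.
\]
Hence $2\langle y,\nabla z\rangle\le\frac12|h|^2+2V|\nabla z|^2$, and
the first of these terms is absorbed by $\Theta$. For $\Omega$ far
enough out, identity \ref{id} therefore yields
\begin{equation}\label{key}
 \int_\Omega\frac1\phi\Big[4\eta\langle\Pi,\Hess\eta\rangle
 -\eta^2V\big(6|\nabla z|^2+4|\Ric|\big)\Big]\le0.
\end{equation}

In flat space the trace of $\Hess r$ over any plane is at least $1/r$.
So we may choose $r_0$ such that, for $r\ge r_0$, the estimates above
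hold and
\[
 \langle\Pi,\Hess r\rangle\ge\frac V{2r},\qquad
 6|\nabla z|^2+4|\Ric|\le\frac1{r^2}.
\]
Take $\Omega=\{r_0\le r\le2\Lambda\}$ and $\eta=(r-r_0)\chi(r/\Lambda)$,
where now $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For
$r\le\Lambda$, the bracket in inequality \ref{key} is at least
$(r-r_0)V/r$. For $r\ge\Lambda$ it is at least $-CV$, with $C$
independent of $\Lambda$. Thus
\[
 \int_{r_0\le r\le\Lambda}\frac{r-r_0}{r\phi}\,V
 \le C\int_{\Lambda\le r\le2\Lambda}V.
\]
By lemma \ref{l:energy}, the right side tends to zero as
$\Lambda\to\infty$. Hence $df=0$, and so $f=0$, for $r\ge r_0$.

Finally, equation \ref{jang} may be written as
\begin{equation}\label{linear}
 \bar g^{ij}(\Hess_{ij}f+2\psi_if_j)+k(v,\nabla f)=\frac W\phi\tr k.
\end{equation}
We regard this as a linear elliptic equation for $f$ with smooth
coefficients. It is homogeneous off the support of $\tr k$. By
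Aronszajn's theorem \cite{ARON}, a solution of such a homogeneous
equation on a connected open set vanishes identically if it vanishes on
an open subset. \done

\section{The Jang - Zero Divergence Equations}

\noindent\textit{Proof of theorem \ref{t:non}:}
(a) On the end, write $g=(1-2m/r)^{-1}dr^2+r^2d\sigma^2$, and fix a
large $r_1$. Let $\vartheta(r)$ be a smooth function which is zero for
$r\le r_1$, is one for $r\ge r_1+3$, and has $\vartheta'>0$ in between.
Let $\tau\ge0$ be a smooth function whose support is a small closed ball
$B$ in $\{r_1+1<r<r_1+2\}$. On $\{r\ge r_1\}$, replace the data by
\[
 g_\epsilon=\Big(1-\frac{2(m+\epsilon\vartheta)}r\Big)^{-1}dr^2
 +r^2d\sigma^2,\qquad k_\epsilon=\epsilon^2\tau g_\epsilon.
\]
The new data is Schwarzschild at infinity with mass $m+\epsilon$. On the
modified region,
\[
 16\pi\mu=4\epsilon\vartheta'/r^2+6\epsilon^4\tau^2,\qquad
 16\pi|J|=4\epsilon^2|d\tau|,
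\]
so the energy condition holds for small $\epsilon>0$. For such
$\epsilon$ the spheres $S$ of radius $r\ge r_1$ have
$H>|\tr_Sk_\epsilon|$. By comparison at its maximum of $r$, any
generalized trapped surface lies in the unmodified region. Thus $\Sigma$
is still outermost.

If a pair as in the theorem existed, then by theorem \ref{t:liouville},
$f$ would vanish on $\{r>r_1\}\setminus B$. So $f$ would attain an
interior maximum on a slightly larger ball. The right side of equation
\ref{linear} is nonnegative on that ball, and the strong maximum
principle gives $f\equiv0$ there. Then equation \ref{linear} gives
$\tau\equiv0$, a contradiction.

(b) Here theorem \ref{t:liouville} gives $f\equiv0$ on all of $M$. Hence
$\bar g=g$, and $\Sigma$ is not minimal in $\bar g$.

For a spherically symmetric example, let
$g=(1-2m(r)/r)^{-1}dr^2+r^2d\sigma^2$ on $r>2$. Here $m(r)$ is smooth,
$m(2)=1$, $0<m'<\frac12$ on $[2,3)$, and $m'=0$ for $r\ge3$. Let $n$ be
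the unit radial covector and set
\[
 k=\epsilon\kappa(r)(g-3n\otimes n),
\]
where $\kappa\ge0$ equals one near $r=2$ and vanishes for
$r\ge\frac52$. This tensor is trace free. Since $R=4m'/r^2$ has a
positive lower bound on its support, the energy condition holds for
small $\epsilon>0$. The spheres of symmetry have
$H=\frac2r(1-2m/r)^{1/2}$ and $\tr_Sk=2\epsilon\kappa$. Let
$r_\epsilon>2$ be the largest radius at which these agree, and take
$M=\{r\ge r_\epsilon\}$. Its boundary is a past apparent horizon with
$H>0$. It is an outermost generalized apparent horizon by the comparison
used in part (a).

The vacuum examples are constructed in appendix \ref{app:ex}. \done

Note that part (a) used nothing about the behavior of $f$ or $\phi$ at
$\Sigma$. No change of boundary conditions can avoid it.

\section{Multiple Black Holes}

With two black holes, the level sets of $f$ start out disconnected and
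have to merge. We will see that when $k$ is close to a positive multiple
of $g$, the equations leave them no way to do so. Data satisfying the
hypotheses of theorem \ref{t:multi} is constructed in appendix
\ref{app:ex}.

\subsection{Critical Points of the Graph Function}

\noindent\textit{Proof of theorem \ref{t:multi}(a):}
At a critical point of $f$ we have $v=0$ and $h=\phi\Hess f$. There
equation \ref{jang} gives $\tr h=\tr k$. Equation \ref{gauss} and
inequality \ref{star} then give $|h|\le|k|$, so that
$\tr h>\sqrt2\,|h|$. A symmetric $3\times3$ matrix with a nonpositive
eigenvalue has trace at most $\sqrt2$ times its norm. Hence $h$ is
positive definite, and every critical point of $f$ is a nondegenerate
local minimum.

For the same reason $k$ is positive definite, so condition \ref{bc} says
that $v=\nu$ on $\Sigma$. After removing a thin collar we obtain a
connected manifold $M'$, with $\nabla f$ pointing strictly into $M'$
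along $\partial M'$. Thus $f$ has no maximum on $M'$. If $\ell$ is its
limit at infinity, it follows that $f<\ell$, and that $\{f\le t\}$ is
compact in $M'$ for each $t<\ell$.

Every trajectory of $-\nabla f$ therefore either converges to a
nondegenerate local minimum or leaves $M'$ transversally through a
boundary component. The points with a given destination form an open
set. These open sets partition $M'$, and the one belonging to each
boundary component is nonempty. Since $\Sigma$ is disconnected, this
contradicts the connectedness of $M'$. \done

\subsection{The Gauge Invariant System}\label{sec:gauge}

In \cite{BDKS}, the form $\phi\,df$ is replaced by a smooth 1-form
$\beta$ on the interior of $M$ with $\beta\wedge d\beta=0$, and
$\bar g=g+\beta\otimes\beta$. Put $b=|\beta|$, $W=(1+b^2)^{1/2}$, and
$v=\beta/W$. The set $\{\beta\ne0\}$ is foliated by leaves $L$ with unit
normal $e=\beta/b$. On this set the gauge invariant system is
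\begin{equation}\label{gi}
 \frac bWH_L=\tr_Lk,\qquad
 2\langle d_Lb,\xi\rangle+b\big(\Div_L\xi-2\xi(\nabla_ee)\big)=0,
\end{equation}
where $\xi=d_Lb/W-k(e,\cdot)|_L$. A closed exceptional set with empty
interior is allowed in \cite{BDKS}, but by continuity the equations then
hold on all of $\{\beta\ne0\}$.

There need not be a global function $f$ now, so we work with the leaves
directly. When $k=\tau g$, the first equation is
\begin{equation}\label{pmc}
 H_L=2\tau W/b>2\tau.
\end{equation}
The second has the form $\Delta_Lb+\langle Y,d_Lb\rangle=0$ with $Y$
smooth. By the maximum principle, $b$ is constant on every compact leaf.

\begin{lemma}\label{l:leaf}
Let the data be as in theorem \ref{t:multi}(b), and let $\beta$ solve
system \ref{gi} with boundary condition \ref{bc}. Then each component
$\Sigma_i$ of $\Sigma$ has a collar containing a leaf $L_i$ which is a
graph over $\Sigma_i$.
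\end{lemma}

\noindent\textit{Proof:}
Use coordinates $(x,s)$, where $s$ is the distance to $\Sigma_i$. Since
$v=\nu$ on $\Sigma_i$, there is a collar $0<s\le\delta$ on which
$\beta\ne0$ and the leaves are locally the graphs of solutions of
$du=\omega(x,u)$. Here $\omega$ is smooth for $s>0$, continuous for
$s\ge0$, and zero for $s=0$. Compare equation \ref{pmc} with
$H_{\Sigma_i}=2\tau$. As $\omega$ is bounded, we find that
\[
 a^{jl}\nabla_j\nabla_lu\le C(u+|du|)
\]
with $a^{jl}$ uniformly elliptic. Also $du=0$ wherever $u=0$. So by
Hopf's boundary point lemma, a solution which is positive on an open
disk cannot vanish on its boundary.

Fix $d>0$, less than the injectivity radius of $\Sigma_i$, with
$d\sup|\omega|<\delta/2$. By what we just showed, the leaf through
$(x,s)$ with $0<s<\delta/2$ contains a positive graph over the disk of
radius $d$ about $x$. These graphs tend to zero uniformly as $s\to0$.
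Indeed, any subsequential limit $u\ge0$ solves $du=\omega(x,u)$ and
vanishes at the center. If it were not identically zero, some disk in
$\{u>0\}$ would have a zero of $u$ on its boundary.

Hence, given any length, the graph through $(x,s)$ can be continued
along all paths of that length once $s$ is small enough. Since
$\Sigma_i$ is compact and simply connected, it closes up to a global
graph. \done

\noindent\textit{Proof of theorem \ref{t:multi}(b):}
Suppose that $\beta$ is such a solution. Let $\mathcal L$ be the set of
spherical leaves $L$ which, together with $\Sigma_1$, bound a compact
region $\Omega_L\supset L_1$, with $e$ pointing out of $\Omega_L$. This
set contains $L_1$.

Each $L\in\mathcal L$ separates $\Sigma_1$ from $\Sigma_2$. A point
$x\in L$ closest to $\Sigma_1$ is therefore within distance
$d_0=\operatorname{dist}(\Sigma_1,\Sigma_2)$ of $\Sigma_1$. The second
variation of length gives
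\[
 H_L(x)\le\max H_{\Sigma_1}+d_0\sup|\Ric|,
\]
while $\tau(x)$ has a positive lower bound independent of $L$. Since $b$
is constant on $L$, equation \ref{pmc} shows that $b\ge b_0>0$ on every
leaf in $\mathcal L$.

These leaves do not enter the collars cut off by the $L_i$. For $i=1$
this holds by definition. For $i\ne1$ it holds because leaves do not
cross, and a surface inside that collar cannot separate $\Sigma_1$ from
infinity. As $b\to0$ at infinity, all leaves in $\mathcal L$ lie in one
compact subset of $\{\beta\ne0\}$. Their second fundamental forms are
thus bounded, along with all derivatives. To bound their areas, let
$X=\chi(b)e$, where $\chi=1$ for $b\ge b_0$ and $\chi=0$ for
$b\le b_0/2$. Outside the collars $X$ is smooth with compact support, so
\[
 |L|=|L_1|+\int_{\Omega_L\setminus\Omega_{L_1}}\Div X\le C.
\]

Choose a sequence in $\mathcal L$ along which the volume of $\Omega_L$
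tends to its supremum. A subsequence converges smoothly, with finitely
many sheets, to a compact leaf $L_\infty$. The sheets are ordered by the
direction of $e$ and each leaf is connected, so there is only one sheet.
Thus $L_\infty$ belongs to $\mathcal L$ and attains the supremum. But by
the Reeb stability theorem \cite{CC}, a compact simply connected leaf
has a neighborhood foliated as a product. This gives a member of
$\mathcal L$ enclosing more volume, a contradiction. \done

\section{Open Problems}

Our obstructions concern methods which seek a pointwise lower bound on
$\bar R$. They say nothing about the Einstein-Hilbert action methods of
\cite{BK}, which need only a weighted integral of $\bar R$ to be
nonnegative. In particular, we have not decided whether the generalized
Jang equation coupled to the conformal flow of metrics \cite{BK,HK2} is
solvable. Theorem \ref{t:liouville} does show that on a Schwarzschild
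end, a solution satisfying equation \ref{asymp} either has $f=0$ or has
$\bar R<0$ at points arbitrarily far out.

We also do not know whether a suitable comparison metric
$g+\beta\otimes\beta$ with $\bar R\ge0$ always exists once the trace
equation is abandoned entirely. Finally, it would be interesting to know
whether theorem \ref{t:eq} holds when $\phi$ is only assumed to vanish
continuously at the horizon.

\appendix

\section{Derivation of the Identity}\label{app:id}

We use the notation of section \ref{sec:identity}. Differentiating
$v_j=\phi f_j/W$ gives
\begin{equation}\label{dv}
 \nabla_iv_j=h_{ij}-z_iv_j-v_i\psi_j.
\end{equation}
Contract this with $v^j$ and use $\nabla V=2(1-V)\nabla z$ to get the
first part of equation \ref{basic}. The trace of equation \ref{dv} is
the second part. Contracting with $v^i$ gives
\[
 \nabla_vv=h(v,\cdot)-v(z)v-V\nabla\psi=\nabla z-v(z)v-\Pi\nabla\psi.
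\]
It follows that
\begin{equation}\label{acc}
 \nabla_vv-(\Div v)v=y-\Pi\nabla\psi
\end{equation}
and that
$\Div\Pi=\nabla V-\nabla_vv-(\Div v)v=y+\Pi\nabla\psi-2\Pi\nabla z$.
The latter may be written as
\begin{equation}\label{divpi}
 \Div(\Pi/\phi)=(y-2\Pi\nabla z)/\phi.
\end{equation}

Next we compute $\Div y$ in two ways. By equation \ref{dv},
\[
 \Div y=(\Div h-d\tr h)(v)+\Theta-\langle y,\nabla(\psi+z)\rangle,
\]
so that equation \ref{gauss} becomes
\begin{equation}\label{one}
 \bar R-R=\Theta-2\Div y-2\langle y,\nabla(\psi+z)\rangle.
\end{equation}
On the other hand, every vector field satisfies Bochner's formula
\[
 \Div\big(\nabla_vv-(\Div v)v\big)
 =\nabla_iv_j\nabla^jv^i-(\Div v)^2+\Ric(v,v).
\]
Substituting equations \ref{dv} and \ref{acc}, we get
\begin{equation}\label{two}
 \Theta=\Div(y-\Pi\nabla\psi)+2\langle y,\nabla(\psi+z)\rangle
 -2\Pi(\nabla z,\nabla\psi)-\Ric(v,v).
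\end{equation}
Three times equation \ref{one} plus four times equation \ref{two} gives
\begin{align*}
 3(\bar R-R)+\Theta={}&-\Div(2y+4\Pi\nabla\psi)
 +2\langle y,\nabla(\psi+z)\rangle\\
 &-8\Pi(\nabla z,\nabla\psi)-4\Ric(v,v).
\end{align*}

Let $N=\eta^2$, so that $N$ and $\nabla N$ vanish on $\partial\Omega$.
Multiply by $N/\phi$ and integrate by parts. The terms in
$\langle y,\nabla\psi\rangle$ cancel, which is the reason for the
weights three and four, and we are left with
\begin{align*}
 \int\frac N\phi\big[3(\bar R-R)+\Theta\big]
 =\int\frac1\phi\Big[&2\langle y,\nabla N\rangle
 +4\Pi(\nabla\psi,\nabla N)-4N\Pi(\nabla\psi,\nabla\psi)\\
 &+2N\langle y,\nabla z\rangle-8N\Pi(\nabla z,\nabla\psi)
 -4N\Ric(v,v)\Big].
\end{align*}
By equation \ref{divpi} and one more integration by parts,
\[
 \int\frac2\phi\langle y,\nabla N\rangle
 =\int\frac1\phi\big[4\Pi(\nabla z,\nabla N)
 -2\langle\Pi,\Hess N\rangle\big].
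\]
Finally, substitute $\nabla N=2\eta\nabla\eta$ and
$\Hess N=2\eta\Hess\eta+2\,d\eta\otimes d\eta$. The terms containing
$\Pi$ add up to
\[
 -4\eta\langle\Pi,\Hess\eta\rangle-4\Pi(\zeta,\zeta)
 +4\eta^2\Pi(\nabla z,\nabla z),
\]
which proves identity \ref{id}.

\section{Examples with Two Black Holes}\label{app:ex}

Both examples are perturbations of Brill-Lindquist data with two small
masses. Let $a_\pm=(\pm1,0,0)$, let $\rho=\min|x-a_\pm|$, and set
\[
 U_m=1+\frac m{2|x-a_+|}+\frac m{2|x-a_-|},\qquad D_m=\{\rho\ge m/4\}.
\]
We use the following theorem of Eichmair \cite{EICHMAIR}. If complete
asymptotically flat data in dimension three contains a generalized
trapped surface, then it contains one which encloses all the others.
This surface is a $C^{2,\alpha}$ generalized apparent horizon and is
area outerminimizing. No energy condition is needed, so we may fill in
the two balls missing from $D_m$ arbitrarily.

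\begin{lemma}\label{l:two}
Let $m_j\to0$, and let $(g_j,k_j)$ be asymptotically flat data on
$D_{m_j}$ with
\[
 \sup\Big(|g_j-U_{m_j}^4\delta|+\rho\,|\partial(g_j-U_{m_j}^4\delta)|
 +\rho\,|k_j|\Big)\to0.
\]
For large $j$, the outermost generalized apparent horizon consists of
two spheres. After translating by $-a_\pm$ and dilating by $1/m_j$, they
converge in $C^1$ to the sphere $|x|=\frac12$.
\end{lemma}

\noindent\textit{Proof:}
We drop the index $j$. For $m/4\le\rho\le\frac12$ we have
$1\le U_m\le4$, and the coordinate spheres about $a_\pm$ satisfy
\[
 \rho H=2U_m^{-3}\Big(1-\frac m{2\rho}\Big)+o(1)
\]
uniformly. Fix a small $\theta>0$. For large $j$, the spheres
$\rho=(1-\theta)m/2$ have $H<0$. So the outermost horizon
$S=\partial\Omega$ exists and encloses them.

To confine $S$, let $w=\log|x-a_+|+\log|x-a_-|+|x|^2$. The trace of its
Euclidean Hessian over any plane is at least $4$. Fix $t$ such that
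$\{w\le t\}\subset\{\rho<\frac12\}$. On $\{w\ge t\}$ we have
$|\partial w|\le C\rho$ and $|\partial^2w|\le C$, while
$|g-\delta|+\rho|\partial g|+\rho|k|\to0$ uniformly. So for large $j$,
every plane $P$ at a point of this set satisfies
\[
 \tr_P\Hess w>|\tr_Pk|\,|\nabla w|.
\]
Suppose that the maximum of $w$ on $\bar\Omega$ exceeds $t$. Since
$\Delta w>0$, it is attained on $S$, at a point where
$\nu(w)=|\nabla w|$. At that point
$0\ge\Delta_Sw=\tr_S\Hess w-H|\nabla w|>0$, which is impossible. Hence
$S\subset\{\rho<\frac12\}$.

For large $j$, the spheres with $(1+\theta)m/2\le\rho\le\frac12$ have
$H>2|k|$. Comparison at the maximum of $\rho$ then places $S$ in the two
shells $|2\rho/m-1|\le\theta$. Since $S$ is area outerminimizing, its
part in each shell has area at most that of the outer boundary of the
shell.

Now rescale, and recall that $\theta$ was arbitrary. Each part of $S$
converges in Hausdorff distance to the sphere $|x|=\frac12$, and the
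region it encloses converges to the ball. Its area converges to the area
of that sphere, by the upper bound just found and the lower
semicontinuity of perimeter. Its Euclidean mean curvature stays bounded,
since $H=|\tr_Sk|$ and the rescaled metrics are bounded in $C^1$.
Allard's regularity theorem \cite{ALLARD} now shows that each part is a
graph over the sphere, converging in $C^1$. \done

In both examples below we take $m=m_j\to0$ and then choose
$\epsilon=\epsilon_j$ small enough for lemma \ref{l:two} to apply. We
fix a large $j$ and let $M$ be the exterior of the outermost horizon
$\Sigma$. In each case $\tr_\Sigma k$ will have no zeros, so $\Sigma$ is
smooth by elliptic regularity.

\subsection{Umbilic Data}

Let
\[
 U=U_m+\epsilon(1+|x|^2)^{-1/2},\qquad g=U^4\delta,\qquad
 \tau=\epsilon^2(1+|x|^2)^{-2},\qquad k=\tau g.
\]
On $D_m$ we have $1\le U\le5$ and
\[
 16\pi\mu\ge R=24\epsilon U^{-5}(1+|x|^2)^{-5/2},\qquad
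 16\pi|J|=4|d\tau|\le16\epsilon^2(1+|x|^2)^{-5/2}.
\]
Thus $\mu>|J|$ for small $\epsilon$. The horizon consists of two spheres
with $H=2\tau$, and $\tr k=\sqrt3\,|k|$. So both parts of theorem
\ref{t:multi} apply.

Now perturb $g$ by a term $O_2((1+|x|)^{-3})$ and $k$ by a term
$O_1((1+|x|)^{-4})$, with sufficiently small constants. The inequalities
$\mu>|J|$ and $\tr k>\sqrt2\,|k|$ persist, and so does the conclusion of
lemma \ref{l:two}. This completes the proof of theorem \ref{t:multi}.

\subsection{Vacuum Data}

We first construct a trace free, divergence free symmetric tensor
$\sigma$ on flat $\Real^3\setminus\{a_\pm\}$ which vanishes near
infinity and satisfies
\begin{equation}\label{sigma}
 \sigma=\rho^{-3}(3\,d\rho^2-\delta)+O(\rho^{-2})
 \quad\mbox{as }\rho\to0.
\end{equation}
The tensor $\sigma_0=r^{-3}(3\,dr^2-\delta)$ is trace free and
divergence free away from the origin. If $\Phi$ is a M\"obius map with
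$\Phi^*\delta=\lambda^4\delta$, then the operation
$\sigma\mapsto\lambda^2\Phi^*\sigma$ preserves these two properties.
Dilations, orthogonal maps, and the inversion in the unit sphere all fix
$\sigma_0$ under this operation. Choose $\Phi$ with $\Phi(a_+)=0$ and
$\Phi(a_-)=\infty$, and let $p=\Phi(\infty)$.

The linearized Cotton-York operator $\mathcal C$ is a differential
operator taking trace free symmetric tensors to trace free, divergence
free ones. On a ball, every tensor of the latter kind is in its image
\cite{BEIG}. Write $\sigma_0=\mathcal C(\gamma)$ on a small ball about
$p$, and let $\chi$ be a cutoff supported in that ball and equal to one
near $p$. Then
\[
 \sigma=\lambda^2\Phi^*\big(\sigma_0-\mathcal C(\chi\gamma)\big)
\]
has the required properties.

Following the puncture method of Brandt and Br\"ugmann \cite{BB}, we
solve
\[
 u(x)=\frac{\epsilon^2}{32\pi}\int_{\Real^3}
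 \frac{\big(|\sigma|^2(U_m+u)^{-7}\big)(x')}{|x-x'|}\,dx'.
\]
The function $|\sigma|^2U_m^{-7}$ is bounded and has bounded support. So
for small $\epsilon$ the right side is a contraction on the bounded
nonnegative continuous functions. The fixed point is smooth away from
$a_\pm$, is harmonic near infinity, and satisfies
$u+\rho|\partial u|\le C_m\epsilon^2$. Set
\[
 U=U_m+u,\qquad g=U^4\delta,\qquad k=\epsilon U^{-2}\sigma.
\]
Then $\tr k=0$, $\Div k=0$, and $R=-8U^{-5}\Delta_\delta U=|k|^2$. The
data is therefore vacuum, and $k=0$ near infinity.

By lemma \ref{l:two}, the normal to $\Sigma$ is nearly radial. Equation
\ref{sigma} then gives $\tr_\Sigma k=-k(\nu,\nu)<0$. So
$H_\Sigma=-\tr_\Sigma k>0$, and $\Sigma$ is a future apparent horizon
which is not minimal. This completes the proof of theorem \ref{t:non}.

\end{document}
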